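\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\re}{Re}

\title{On Hirzebruch genera that are rigid on one Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musin showed that a complex genus that is rigid on both $\CP^1$ and $\CP^2$ is a generalized Todd genus. We find all genera that are rigid on a single Grassmannian $\Gr(k,n)$, for every $n\ge3$ and $0<k<n$.

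If $n\ne2k$, they are the generalized Todd genera and the elliptic genera of level dividing $n$. The case $k=1$ solves the Hirzebruch functional equation for all $n$ and proves a conjecture of Bunkova. If $n=2k$, one has to add all oriented genera when $k$ is odd, and a sporadic family of non-Krichever genera when $k=2$.
\end{abstract}

\section{Introduction}

A complex genus is a ring homomorphism $h:U_*\to\C$ on the complex bordism ring. It is determined by its characteristic series $H(t)=1+r_1t+\ldots$, which may be any formal power series with constant term $1$. If a torus acts on a stably complex manifold $X$, the equivariant genus of $X$ is a power series with constant term $h(X)$. We say that $h$ is {\it rigid on $X$} if this series is constant, and that $h$ is {\it rigid} if this holds for all $X$. Rigidity on $X$ is closely tied to multiplicativity in bundles with fibre $X$ (see \cite[Ch.~9]{BP}).

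The generalized Todd genera $T_{x,y}$ are rigid by results of Atiyah, Hirzebruch and Krichever \cite{AH,K74} (see \cite{BP} for the stably complex case). Musin \cite{M} proved the converse, and his proof needs only rigidity on $\CP^1$ and $\CP^2$. Other converse theorems for several manifolds at once can be found in \cite[Sec.~4.6]{HBJ} and, for Krichever's genus \cite{K90}, in \cite{Ch}.

It is harder to say what rigidity on one manifold implies. For the standard action on $\CP^{n-1}$, rigidity is the {\it Hirzebruch functional equation}
\begin{equation}\label{hfe}
\sum_{i=1}^n\prod_{j\ne i}F(z_j-z_i)=c,\qquad F(t)=\frac{H(t)}t.
\end{equation}
It holds for $T_{x,y}$, and for Hirzebruch's elliptic genera of level $N$ when $N\mid n$ \cite{H,HBJ}. That there are no other solutions was proved for $n=3$ by Buchstaber and E.~Netay \cite{BN3}, for $n=4$ by Buchstaber and I.~Netay \cite{BN4}, and for $n=5,6$ by Bunkova \cite{B}. These proofs compute the first coefficients of \eqref{hfe} for the given $n$. For arbitrary $n$, I.~Netay \cite{N} found the solutions under the assumption that $h$ is a Krichever genus. Bunkova \cite[Sec.~4]{B} stated the conjecture that for $n\ge3$ every solution satisfies the differential equation of the (possibly singular) Krichever functions.

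Here we prove this conjecture and solve the same problem for all complex Grassmannians. The main result (Theorem \ref{main}) says that for $n\ge3$ the genera rigid on $\Gr(k,n)$ are those of the two families above, with exactly two additions. If $n=2k$ and $k$ is odd, every even series $H$ is allowed. On $\Gr(2,4)$ there are also the rescalings of
\begin{equation}\label{spor}
F_\zeta(t)=\frac1{\sinh t}+(1-\zeta^{-1})e^t+(\zeta-1)e^{-t},\qquad \zeta^4=-1,
\end{equation}
which seem to be new. No convergence of $H$ is assumed.

Section 3 shows that these genera are rigid on $\Gr(k,n)$. Section 4 proves the converse for $n\ne2k$, and so for projective spaces. Section 5 is needed only for $n=2k$.

\section{The rigidity equation and addition theorems}

\subsection{The torus action on $\Gr(k,n)$}

The diagonal torus acts on the Grassmannian $\Gr(k,n)$ of $k$-planes in $\C^n$. Its fixed points correspond to the partitions $\{1,\ldots,n\}=I\sqcup J$ with $|I|=k$, and the weights there are $z_j-z_i$, $i\in I$, $j\in J$. By the localization formula \cite[Theorem 9.4.3]{BP}, the equivariant genus is the sum $S$ below. So $h$ is rigid on $\Gr(k,n)$ if and only if
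\begin{equation}\label{eq}
S(z):=\sum_{|I|=k}\ \prod_{i\in I,\,j\in J}F(z_j-z_i)=c
\end{equation}
for a constant $c$, and then $c=h(\Gr(k,n))$.

Put $l=n-k$. The substitution $z\to-z$ interchanges $k$ and $l$, so we assume $k\le l$. The {\it rescaling} $F(t)\to aF(at)$, $a\ne0$, takes solutions to solutions. We write
$$
\alpha(t)=F(-t)/F(t).
$$
Then $\alpha(0)=-1$ and $\alpha(t)\alpha(-t)=1$, and $\alpha$ is constant exactly when $F$ is odd.

\subsection{Functions with an addition theorem}

Let $\A$ be the set of meromorphic functions $f$ on $\C$ that satisfy an identity
\begin{equation}\label{add}
f(x+y)=\frac{\sum_i a_i(x)b_i(y)}{\sum_j c_j(x)d_j(y)}
\end{equation}
with finitely many meromorphic $a_i,b_i,c_j,d_j$. Clearing denominators, we may take these entire. The set $\A$ is a field, contains $t$ and the exponentials, and is preserved by affine changes of $t$.

For meromorphic functions, $f_r\to g$ will mean locally uniform convergence outside a closed discrete subset of $\C$. If the $f_r$ are entire, the maximum principle makes the convergence locally uniform everywhere. Limits and estimates in several variables are taken near a generic point; the resulting identities then hold by analytic continuation.

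\begin{lemma}\label{cpt}
Let $f\in\A$, $f\not\equiv0$. Every sequence $t_r\in\C$ has a subsequence along which $f(t_r+u)/M_r\to g(u)$, for some numbers $M_r\ne0$ and some meromorphic $g\not\equiv0$.
\end{lemma}
\begin{proof}
Let $V$ be the span of the $b_i$ and $d_j$. By \eqref{add}, $f(x+u)D_x(u)=N_x(u)$, where $(N_x,D_x)\not\equiv0$ is an entire function of $x$ with values in $V^2$. Divide it by a power of $x-t_r$ so that its value at $t_r$ is not $(0,0)$. Then both components of this value are nonzero. Hence $f(t_r+u)/M_r$ is a quotient of two unit vectors of $V$ for a suitable $M_r$. The unit sphere of $V$ is compact.
\end{proof}

\begin{defn}
A meromorphic function $f$ is called tame if every sequence $t_r$ has a subsequence along which $f(t_r+u)$ converges to a meromorphic function, possibly zero.
\end{defn}

Tame functions form a vector space. If $f\in\A$ is not tame, then $M_r\to\infty$ in Lemma \ref{cpt} for some sequence.

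\begin{lemma}\label{liou}
{\rm(i)} A tame entire function is constant.

{\rm(ii)} If $f\in\A$ has no zeros and no poles, then $f=Ce^{\beta t}$.

{\rm(iii)} If $f\in\A$, $f\not\equiv0$, and the divisor of $f$ is invariant under $t\to t+\omega$, then $f(t+\omega)/f(t)$ is constant.
\end{lemma}
\begin{proof}
(i) Along a subsequence of any $t_r$, the functions $f(t_r+u)$ are uniformly bounded on some circle about $0$, and hence at $0$. So $f$ is bounded.

(ii) By Lemma \ref{cpt}, $f'/f$ is tame for every nonzero $f\in\A$. Apply (i).

(iii) By (ii) the quotient is $Ce^{\beta t}$. Then $(f'/f)(r\omega+u)=(f'/f)(u)+r\beta$, and tameness gives $\beta=0$.
\end{proof}

\section{Rigid series on Grassmannians}

\begin{defn}
Following \cite{M}, we call $H$ a GT (generalized Todd) series if $F=a\coth(at)+b$ or $F=1/t+b$. We say that $H$ has level $N\ge2$ in either of the following cases.

{\rm(1)} $F$ is meromorphic, its poles are simple and form a lattice $\Lambda$, and $F(t+\omega)=\chi(\omega)F(t)$ for $\omega\in\Lambda$, where $\chi:\Lambda\to\C^*$ is a character of order $N$.

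{\rm(2)} $F=ae^{jat/N}/(e^{at}-1)$, where $a\ne0$, $0<j<N$ and $\gcd(j,N)=1$.
\end{defn}

Case (1) gives the elliptic genera of level $N$ of \cite{H}, one for each pair $(\Lambda,\chi)$, and case (2) gives their degenerations. Let $\chi=1$ for a GT series. Then in all cases the poles of $F$ form a discrete group $\Lambda$, we have $F(t+\omega)=\chi(\omega)F(t)$ on $\Lambda$, and $F$ is bounded away from $\Lambda$.

The next statement is well known (see \cite{HBJ}, and \cite{BT} for the vanishing of genera with odd $F$ on homogeneous spaces).

\begin{prop}\label{direct}
Equation \eqref{eq} holds if $H$ is a GT series or has level $N\mid n$. In the latter case $c=0$ unless $N\mid k$. It also holds if $H$ is even, $n=2k$ and $k$ is odd.
\end{prop}
\begin{proof}
In the first two cases fix generic $z_2,\ldots,z_n$. Adding $\omega\in\Lambda$ to $z_1$ multiplies each term of $S$ by $\chi(\omega)^k=\chi(\omega)^{-l}$. Since $S$ is symmetric, it cannot have a simple pole along $z_1=z_j$. So $S$ is entire in $z_1$. It is bounded outside small discs about the points of $z_j+\Lambda$, hence constant in $z_1$, and it vanishes unless $\chi^k=1$. By symmetry $S$ is constant. In the last case the terms of $(I,J)$ and $(J,I)$ cancel.
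\end{proof}

\begin{theorem}\label{sporadic}
Let $F=1/\sinh t+ae^t+be^{-t}$ with $(a,b)\ne(0,0)$. Then $h$ is rigid on $\Gr(2,4)$ if and only if $F$ is one of the functions \eqref{spor}.
\end{theorem}
\begin{proof}
Put $Z_i=e^{2z_i}$ and $\phi(x,y)=ay+bx+2xy/(y-x)$. Then $F(z_j-z_i)=e^{-z_i-z_j}\phi(Z_i,Z_j)$, and
$$
Z_1Z_2Z_3Z_4\,S=\sum_{|I|=2}\ \prod_{i\in I,\,j\in J}\phi(Z_i,Z_j).
$$
By symmetry the right side has no poles. It is a symmetric homogeneous polynomial of degree $4$, of degree at most $2$ in each variable. So $S$ is constant if and only if the coefficients of $Z_1^2Z_2^2$ and $Z_1^2Z_2Z_3$ vanish. For $(Z_2,Z_3,Z_4)=(x,y,0)$ the coefficient of $Z_1^2$ is
\begin{multline*}
a^3\bigl(y\phi(x,y)+x\phi(y,x)\bigr)+b^3\bigl(x\phi(x,y)+y\phi(y,x)\bigr)+2a^2b^2xy\\
=(a^4+b^4)(x^2+y^2)+2(a^2+ab+b^2)(ab+a-b)xy.
\end{multline*}
It vanishes exactly when $b=\zeta a$, $\zeta^4=-1$ and $a=1-\zeta^{-1}$.
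\end{proof}

\begin{remark}
The function $F_\zeta$ has two zeros, counted with multiplicity, modulo its group of poles $\pi i\Z$. For a Krichever genus, $F$ is $e^{\beta t}\sigma(\rho-t)/(\sigma(\rho)\sigma(t))$ or a degeneration of it, and has at most one. So $F_\zeta$ does not define a Krichever genus.
\end{remark}

\section{Solutions of the rigidity equation}

In Sections 4 and 5, $F=1/t+\ldots$ is a formal solution of \eqref{eq}, $n\ge3$, and {\it we exclude the case in which $k=l$, $k$ is odd and $F$ is odd}.

\subsection{Convergence}

Let $\Bbbk\subset\C$ be the countable field generated by the coefficients of $F$. Let $K\subset\Bbbk((t))$ be the field generated over $\Bbbk$ by $F(t)$, $F(-t)$ and all their derivatives. Denote by $K_{x,y}$ the subfield of $\Frac\Bbbk[[x,y]]$ generated by all $f(x)$ and $f(y)$ with $f\in K$, and similarly for more variables.

\begin{lemma}\label{addF}
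$F(x-y)\in K_{x,y}$.
\end{lemma}
\begin{proof}
Put $L=K_{z_1,\ldots,z_n}$ and $F_{ij}=F(z_j-z_i)$. Let $L_{12}$ be generated by $L$ and all $F_{ij}$ with $\{i,j\}\ne\{1,2\}$, and let $\mathbb F=\Frac\Bbbk[[z_1,z_2]]$. By Taylor's formula, the embedding of $\Frac\Bbbk[[z_1,\ldots,z_n]]$ in $\mathbb F((z_3))\cdots((z_n))$ takes $L_{12}$ into $K_{z_1,z_2}((z_3))\cdots((z_n))$. Comparing coefficients, we see that elements of $\mathbb F$ that are linearly independent over $K_{z_1,z_2}$ remain so over $L_{12}$. The same holds for every pair of indices.

Suppose that $1,F(x-y),F(y-x)$ are linearly independent over $K_{x,y}$. Treating the pairs one at a time, we find that the products $\prod_{i<j}e_{ij}$ with $e_{ij}\in\{1,F_{ij},F_{ji}\}$ are independent over $L$. This contradicts \eqref{eq}.

Hence, if the lemma is false, then
$$
F(x-y)=A(x,y)F(y-x)+B(x,y),\qquad A,B\in K_{x,y},\quad A\ne0,
$$
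and the square-free monomials in the $F_{ij}$, $i<j$, are independent over $L$. Identify these monomials with graphs on $\{1,\ldots,n\}$, and eliminate the $F_{ji}$, $i<j$, from \eqref{eq}. The term of $(I,J)$ produces only graphs whose edges join $I$ to $J$.

Let $\Delta$ be the complete bipartite graph with parts $\{1,\ldots,k\}$ and $\{k+1,\ldots,n\}$. A connected graph has at most one unordered bipartition. So for $k<l$ the coefficient of $\Delta$ is $1$, which is impossible.

Let $k=l\ge2$. Then $\Delta$ minus an edge is connected, and its coefficient is a product of one factor $B$ and $k^2-1$ factors $A$. Hence $B=0$ and $A=\alpha(y-x)$. The coefficient of $\Delta$ gives $\prod_{i\le k<j}\alpha(z_j-z_i)=-1$, so $\alpha(t)^{k^2}=-1$. Thus $F$ and $k$ are odd, which was excluded.
\end{proof}

The next proof uses two classical devices: the Taylor homomorphism from Seidenberg's embedding theorem \cite{S}, and Weierstrass's continuation by an addition theorem (see \cite{P}).

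\begin{lemma}\label{mero}
$F$ is the Laurent series of a function in $\A$.
\end{lemma}
\begin{proof}
By Lemma \ref{addF} there are $a_i,b_i,c_j,d_j\in K$ with
\begin{equation}\label{addK}
F(x-y)\sum c_j(x)d_j(y)=\sum a_i(x)b_i(y),\qquad \sum c_j(x)d_j(y)\ne0.
\end{equation}
Expansion in $y$ shows that $F$ and its derivatives lie in the field generated over $\Bbbk$ by the $a_i,c_j$. So $K$ has finitely many generators $f_1,\ldots,f_q$, namely the $a_i(\pm t)$ and $c_j(\pm t)$. As $\Bbbk$ is countable, there is a field embedding $\iota:K\to\C$ over $\Bbbk$. The map
$$
f\mapsto\hat f(t)=\sum_r\iota(f^{(r)})\,t^r/r!
$$
is a homomorphism of differential rings. Each $f_i'$ is a rational function of $f_1,\ldots,f_q$ whose denominator does not vanish at $(\iota f_1,\ldots,\iota f_q)$. Thus the $\hat f_i$ solve a regular initial value problem, and they converge by Cauchy's theorem.

Put $x=y+t$ in \eqref{addK} and expand in $t$. This gives an identity in $K((t))$. Applying $\iota$ to its coefficients, we get
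$$
F(t)\sum\iota(d_j)\hat c_j(t)=\sum\iota(b_i)\hat a_i(t).
$$
The sum on the left is nonzero because $\iota$ is injective. Hence $F$ converges.

If $F$ is meromorphic for $|t|<R$, then so are all elements of $K$. For each $y$ outside a discrete subset of this disc, \eqref{addK} continues $F$ to the disc $|t+y|<R$. These discs contain $0$ and cover $|t|<2R$. So $F$ is meromorphic on $\C$, and \eqref{addK} shows that $F\in\A$.
\end{proof}

\subsection{Poles}

\begin{lemma}\label{poles}
The poles of $F$ are simple and form a discrete group $\Lambda$. There is a character $\chi$ of $\Lambda$ with $\chi^n=1$ and $F(t+\omega)=\chi(\omega)F(t)$ for $\omega\in\Lambda$.
\end{lemma}
\begin{proof}
Let $\omega\ne0$ be a pole of order $\nu$. Replacing $\omega$ by $-\omega$ if necessary, we have
$$
\varepsilon^\nu F(\omega+\varepsilon)\to a\ne0,\qquad \varepsilon^\nu F(-\omega+\varepsilon)\to b\in\C\qquad(\varepsilon\to0).
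$$
Put $\varphi(t)=F(t-\omega)/F(t)$.

Let $1\le m\le k$, and write $2m$ of the variables as pairs $x_i$, $x_i+\omega+\varepsilon_i$. Multiply \eqref{eq} by $\prod\varepsilon_i^\nu$ and let all $\varepsilon_i\to0$. Only the partitions that separate every pair survive. Call a pair positive if $x_i$ is on the side $I$, and negative otherwise. It contributes the factor $a$ or $(-1)^\nu b$, respectively.

Next multiply by $\prod_{i<j}(-(x_i-x_j)^2)^\nu$ and let all $x_i\to0$. The two factors that join two pairs give $a^2$ if both pairs are positive and $b^2$ if both are negative. For opposite signs they give $1$ if $\nu=1$ and $0$ if $\nu>1$. The total weight of the choices with $j$ negative pairs is therefore the coefficient of $X^j$ in
$$
P_m(X)=\begin{cases}\displaystyle\sum_{j=0}^m(-1)^j\binom mj a^{(m-j)^2}b^{j^2}X^j,&\nu=1,\\[2mm]
a^{m^2}+(-1)^{\nu m}b^{m^2}X^m,&\nu>1.\end{cases}
$$
A positive pair is joined to a remaining variable $v$ on the side $J$ by $F(v)$, and to a remaining variable $u$ on the side $I$ by $F(\omega-u)$. For a negative pair these factors are multiplied by $\varphi(v)$ and $\varphi(\omega-u)$.

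For $m=k$ all remaining variables are on the side $J$, and we obtain
\begin{equation}\label{Pk}
P_k\bigl(\varphi(v_1)\cdots\varphi(v_{l-k})\bigr)=0.
\end{equation}
Since $P_k(0)\ne0$, for $k<l$ this shows that $\varphi$ is constant. For $k=l$ the same conclusion is Lemma \ref{midpoles} below.

Consequently $\nu=1$ and $\varphi=b=1/a$. Then $P_k(X)=a^{k^2}(1-a^{-2k}X)^k$, and \eqref{Pk} gives $a^n=1$. Thus translation by any pole multiplies $F$ by an $n$th root of unity. Conversely, any number with this property is a pole, because $0$ is one.
\end{proof}

\subsection{Growth}

Suppose that for some $t_r$ and some complex $M_r\to\infty$ we have
\begin{equation}\label{lim}
F(t_r+u)/M_r\to g(u)\not\equiv0,\qquad F(-t_r-u)/M_r\to\tilde g(u).
\end{equation}
Add $t_r$ to $z_{k+1},\ldots,z_n$ in \eqref{eq}. If $I$ contains $j$ shifted indices, its term has $(k-j)(l-j)+j^2=kl-j(n-2j)$ factors involving $t_r$. For $k<l$, dividing by $M_r^{kl}$ gives $\prod_{i\le k<j}g(z_j-z_i)=0$ in the limit, which is false. So \eqref{lim} forces $k=l$. Now the terms with $j=0$ and $j=k$ dominate, and
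\begin{equation}\label{est}
1+\prod_{i\le k<j}\alpha(t_r+z_j-z_i)=O(|M_r|^{-2}).
\end{equation}
In the limit $\prod_{i\le k<j}(\tilde g/g)(z_j-z_i)=-1$, so that
\begin{equation}\label{zeta}
\tilde g=\zeta g,\qquad \zeta^{k^2}=-1.
\end{equation}
If $F$ were odd, then $\zeta=-1$ and $k$ would be odd. So \eqref{lim} also forces $F$ not to be odd.

\begin{lemma}\label{growth}
Suppose that $H$ is neither a GT series nor of level $N\mid n$. Then $k=l$, $F$ is not odd, and $\Lambda$ has rank at most $1$. Moreover, \eqref{lim} holds for a sequence with the following properties: $g$ is entire, $g(0)=1$, and if $g=e^{\lambda u}$ with $\lambda\ne0$, then $\re(\lambda t_r)\to+\infty$.
\end{lemma}
\begin{proof}
If $\Lambda$ has rank $2$, then $\chi\ne1$, since there is no elliptic function of order one. Then $H$ has level $N\mid n$. So the rank is at most $1$.

Put $F_0=1/t$ if $\Lambda=0$. If $\Lambda=(2\pi i/a)\Z$, put $F_0=ae^{jat/n}/(e^{at}-1)$, where $0\le j<n$ is chosen so that $F_0$ has character $\chi$. Then $F_0$ is tame, and $E=F-F_0\in\A$ is entire with character $\chi$. If $E$ is constant, then either $\chi=1$ and $H$ is a GT series, or $E=0$ and $H$ has level $N\mid n$. So $E$ is not constant.

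As in the Wiman--Valiron method, take a point $t_r$ of maximum modulus of $E$ on $|t|=r$, and put $M_r=E(t_r)$. Then $M_r\to\infty$. We pass to subsequences freely, and assume $t_r/r\to\theta$. If $\re(u/\theta)<0$, then $|t_r+u|\le r$ for large $r$, and so $|E(\pm(t_r+u))|\le|M_r|$. Hence the normalizing constants of Lemma \ref{cpt} for $E(t)$ and $E(-t)$ are $O(|M_r|)$, and both $E(\pm(t_r+u))/M_r$ converge to entire functions. Since $F_0$ is tame, this gives \eqref{lim}, with $g(0)=1$ and $|g(u)|\le1$ for $\re(u/\theta)<0$. If $g=e^{\lambda u}$ and $\lambda\ne0$, the last inequality means that $\lambda\theta>0$.
\end{proof}

\section{The middle Grassmannians}

In this section $k=l\ge2$.

\subsection{Poles}

We keep the notation $\omega,\nu,a,b,\varphi,P_m$ from the proof of Lemma \ref{poles}.

\begin{lemma}\label{midpoles}
The function $\varphi$ is constant.
\end{lemma}
\begin{proof}
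Suppose it is not. Put $m=k-1$, $P=P_m$, $P^*(X)=X^mP(1/X)$, and
\begin{equation}\label{psi}
\psi(t)=\frac1{\varphi(\omega-t)}=\frac{F(\omega-t)}{F(-t)}=\varphi(t)\,\frac{\alpha(t-\omega)}{\alpha(t)}.
\end{equation}
The computation with $m$ pairs leaves two variables, one on each side. Call them $\omega-s$ and $t$. The result is $R(s,t)+R(\omega-s,\omega-t)=0$, where
$$
R(s,t)=F(s+t-\omega)F(s)^mF(t)^mP(\varphi(s)\varphi(t)).
$$
Equivalently,
\begin{equation}\label{R}
\alpha(s+t-\omega)\,\alpha(s)^m\alpha(t)^m\,P^*(\psi(s)\psi(t))=-P(\varphi(s)\varphi(t)).
\end{equation}
Also $b\ne0$, because $P_k(1)=0$ by \eqref{Pk}.

\medskip\noindent{\it Step 1: $\nu=1$ and $\alpha$ has a zero.}
If $F$ is odd, then $m$ is odd, $\psi=\varphi$ and $b=(-1)^{\nu+1}a$, so $P^*=-P$. Then \eqref{R} gives $P(\varphi(s)\varphi(t))=0$, which is impossible. Thus $\alpha$ is not constant.

If $\nu>1$, then $\varphi(\omega)=\psi(\omega)=0$, and \eqref{R} at $s=\omega$ makes $\alpha^k$ constant. So $\nu=1$, all coefficients of $P$ are nonzero, and
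\begin{equation}\label{val}
\varphi(0)=b,\quad\varphi(\omega)=\frac1a,\quad\psi(0)=a,\quad\psi(\omega)=\frac1b,\quad\alpha(\omega)=-\frac ba.
\end{equation}

If $\alpha$ has no zeros, it has no poles, and $\alpha=-e^{\beta t}$ with $\beta\ne0$ by Lemma \ref{liou}. Then $\psi/\varphi$ is constant, and \eqref{R} reads $e^{k\beta(s+t)}=Q(\varphi(s)\varphi(t))$. Here $Q$ is a nonconstant rational function that is finite and nonzero at $0$ and $\infty$. Applying $\partial_s-\partial_t$ shows that $\varphi'/\varphi$ is constant. So $\varphi(s)\varphi(t)$ takes every nonzero value, including a zero of $Q$. This is a contradiction.

\medskip\noindent{\it Step 2: the divisor of $\alpha$.}
Write $\Pol$ for the polar divisor. Comparing the orders in $s$ of the two sides of \eqref{R} at a given point, for generic $t$, we get
\begin{equation}\label{vert}
\dv\alpha=\Pol\psi-\Pol\varphi.
\end{equation}
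Let $\eta$ be a zero of $\alpha$, of order $d$. Both sides of \eqref{R} vanish on the line $s+t=\omega+\eta$. So on this line $\varphi(s)\varphi(t)$ equals a root $\gamma\ne0$ of $P$. This gives
\begin{equation}\label{gam}
\varphi(t)=\gamma\psi(t-\eta),\qquad \psi(t)\psi(\omega-\eta-t)=1/\gamma.
\end{equation}
Let $\Gamma$ be the group of all $w$ such that $\psi(t+w)/\psi(t)$ is constant. By \eqref{gam}, any two zeros of $\alpha$ are congruent modulo $\Gamma$. By \eqref{vert}, $\dv\alpha$ is $\Gamma$-invariant. So $\Gamma$ is discrete, the zeros of $\alpha$ form $\eta+\Gamma$, its poles form $-\eta+\Gamma$, and $2\eta\notin\Gamma$. We write invariant divisors in the group ring of $\C/\Gamma$ and denote the class of $\eta$ by $\tau$. Thus
$$
\dv\alpha=d(\tau-\tau^{-1}),\qquad\tau^2\ne1.
$$
On the same line $\psi(s)\psi(t)=\psi(t)/(\gamma\psi(t-2\eta))$ is not constant, while $\varphi(s)\varphi(t)-\gamma$ vanishes to first order. Hence $d$ is the multiplicity of $\gamma$ as a root of $P$.

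\medskip\noindent{\it Step 3: passing to a compact curve.}
By \eqref{vert}, $\psi$ has a pole at $\eta$, so $\varphi(\omega-\eta)=0$. By \eqref{val} and \eqref{gam}, $\psi(\omega-\eta)=1/(\gamma a)$. So $\alpha(\omega-\eta)\ne0,\infty$, again by \eqref{vert}. Put $p(X)=P^*(X/(\gamma a))$. At $s=\omega-\eta$, equation \eqref{R} becomes
\begin{equation}\label{star}
\alpha(t-\eta)\,\alpha(\omega-\eta)^m\alpha(t)^m\,p(\psi(t))=-a^{m^2}.
\end{equation}
Therefore
\begin{equation}\label{divp}
\dv p(\psi)=d\,(1+m\tau^{-1}-\tau^2-m\tau).
\end{equation}
By Lemma \ref{liou}(iii), a translation from $\Gamma$ multiplies $\alpha$, and hence $p(\psi)$, by a constant. It also multiplies $\psi$ by a constant, and the constant and linear coefficients of $p$ are nonzero. So $\psi$ is $\Gamma$-periodic, and by \eqref{star} so is $\alpha^k$.

If $\tau^3\ne1$, nothing cancels in \eqref{divp}, and $m\Pol\psi=d(\tau^2+m\tau)$. Since $\Pol\varphi=\tau\Pol\psi$, equation \eqref{vert} becomes $m\tau^{-1}=(m-1)\tau^2+\tau^3$. Thus
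$$
\text{either}\quad \tau^3=1,\qquad\text{or}\quad m=d=1\ \text{ and }\ \tau^4=1.
$$
In particular $\Gamma\ne0$.

If $\Gamma$ has rank $1$, rescale so that $\Gamma=\pi i\Z$. By Lemma \ref{liou}(ii),
$$
\alpha(t)=\pm e^{\beta t}\left(\frac{\sinh(t-\eta)}{\sinh(t+\eta)}\right)^d,
$$
and $\beta$ is real because $\alpha^k$ is periodic. If $\beta\ne0$, then by \eqref{star} $p(\psi)$ tends to $\infty$ at one end of the cylinder $\C/\Gamma$ and to $0$ at the other. But by \eqref{gam}, if $\psi\to\infty$ at one end, then $\psi\to0$ at the other, and $p(0)\ne0$. So $\beta=0$.

Thus $\psi$ and $\alpha^k$ are meromorphic on a compact curve $Y$, which is the torus $\C/\Gamma$ or the sphere obtained by adding two points to the cylinder. At the added points $\alpha^k$ and $p(\psi)$ are finite and nonzero. In particular, a product of translates of $\alpha$ with zero divisor is constant.

\medskip\noindent{\it Step 4.} Put $\rho=a/b$. Three cases remain.

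\smallskip\noindent(a) $m=d=1$, $\tau^4=1$. Here $\gamma=\rho$, and $p$ is a multiple of $X-a$. By \eqref{divp}, $\psi(-\eta)=a$. By \eqref{gam}, $\psi(-\eta)=b/\gamma$. So $a^2=b^2$.

The product $\alpha(t-\eta)\alpha(t+\eta)$ has zero divisor, and $t\to0$ shows that it equals $-1$. Hence $\alpha(t-\eta)\alpha(t)$ is invariant under $t\to-\eta-t$, and by \eqref{star} so is $\psi$. Now \eqref{gam} gives $\psi(t)\psi(t+\omega)=1/\gamma$, whence $2\omega\in\Gamma$. So $\alpha(\omega+t)\alpha(\omega-t)=\alpha(t+\omega)/\alpha(t-\omega)$ is constant. But it equals $b^2/a^2=1$ at $t=0$ and $-1$ at $t=\eta$.

\smallskip
In the other two cases $\tau^3=1$, and \eqref{divp} reads
$$
\dv p(\psi)=d\,\bigl(1+(m-1)\tau^{-1}-m\tau\bigr).
$$
So $\psi$ has degree $d$ on $Y$. Its only pole is $\eta$, and by \eqref{gam} its only zero is $\omega+\eta$.

\smallskip\noindent(b) $\tau^3=1$, $d=1$. Then $Y$ is the sphere, $\coth^2\eta=-1/3$, and
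$$
\psi(t)=C\,\frac{\sinh(t-\eta-\omega)}{\sinh(t-\eta)}.
$$
Letting $t\to+\infty$ in \eqref{psi} and \eqref{gam} gives $\gamma=1$ and $C^2=1$. The numbers $a=\psi(0)$ and $b=\psi(-\eta)$ are distinct, and they equal $C(\cosh\omega\pm\coth\eta\,\sinh\omega)$. Hence
$$
\rho\ne1,\qquad a^2-ab+b^2=1.
$$
The divisor of $p(\psi)$ shows that $p$ is a multiple of $(X-a)(X-b)^{m-1}$. So $P$ is a multiple of $(X-1)(X-\rho)^{m-1}$. The product of the roots of $P$ is $\rho^{m^2}$, so $\rho^{m^2-m+1}=1$. Thus $m\ge2$ and $\rho$ has odd order.

If $m=2$, then $a^2+b^2=-ab$, so $ab=-1/2$ and $P(1)=a^4+b^4-2ab=3/4$. This contradicts $P(1)=0$. If $m\ge3$, note that
$$
P(\rho^mX)=a^{m^2}\sum_j(-1)^j\binom mj(ab)^{-j(m-j)}X^j.
$$
So $X\to\rho^{2m}/X$ preserves the roots of $P$ with their multiplicities. It must fix both $1$ and $\rho$. Then $\rho^2=1$, a contradiction.

\smallskip\noindent(c) $\tau^3=1$, $d\ge2$. The root $a$ of $p$ has multiplicity $d$ by Step 2, so $\psi-a$ has a simple zero at $0$. Its other $d-1$ zeros can lie only at $-\eta$. Since $\psi$ takes all values on $Y$, it follows that $a$ is the only root of $p$. Hence $d=m$. Also $a=\psi(-\eta)=b/\gamma$, so $P=a^{m^2}(1-\rho X)^m$. The coefficients of $X$ and $X^2$ give
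$$
\rho=a^{1-2m}b,\qquad a^2b^2=1.
$$
If $ab=1$, then $\psi(\omega)=a$, so $\omega$ is $0$ or $-\eta$ on $Y$. Both contradict $\psi(\omega+\eta)=0$. Thus $ab=-1$.

Using \eqref{gam}, we see that $\psi$ takes the distinct values $\infty,0,a,-a$ at $\eta,\omega+\eta,-\eta,\omega$ with multiplicities $m,m,m-1,m-1$. By the Riemann--Hurwitz formula $4m-6\le2m$, with equality only if $Y$ is a torus. For $m=3$, Abel's theorem for $\psi-a$ then gives $5\eta\in\Gamma$, which is false. So $m=2$ and $\rho=-a^2=-a^{-4}$, whence $\rho^3=-1$.

On the other hand, $\alpha(t-\eta)\alpha(t)\alpha(t+\eta)$ has zero divisor, and $t\to0$ shows that it equals $-1$. So \eqref{star} at $t=\omega+\eta$ gives $b^4/\alpha(\omega)=-a^4$, that is, $\rho^3=1$. This is the final contradiction.
\end{proof}

\subsection{Growth}

\begin{lemma}\label{midgrowth}
Under the assumptions of Lemma \ref{growth}, $k=2$ and $F$ is a rescaling of one of the functions \eqref{spor}.
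\end{lemma}
\begin{proof}
Take the sequence $t_r$ of Lemma \ref{growth}, and $\zeta$ as in \eqref{zeta}. Put $W(s)=F(s)+F(-s)\not\equiv0$.

\medskip\noindent{\it Step 1: two limits of the equation.}
Add $t_r$ to $k-1$ of the variables in \eqref{eq}, and call the others $z_0,\ldots,z_k$. If $I$ contains $j$ shifted indices, its term has $k(k-1)-2j(k-1-j)$ factors involving $t_r$. So after division by $M_r^{k(k-1)}$ only $j=0$ and $j=k-1$ survive. In the limit set all shifted variables equal to $u$. Since $\zeta^{k(k-1)}=-\zeta^{-k}$, we get
$$
\sum_{q=0}^kg(u-z_q)^{1-k}D_q=0,\qquad D_q=\prod_{i\ne q}F(z_q-z_i)-\zeta^{-k}\prod_{i\ne q}F(z_i-z_q).
$$
Here $D_0\not\equiv0$, as $\alpha$ is not constant. Fix generic $z_1,\ldots,z_k$ and solve for $g(u-z_0)^{1-k}$. This shows that $g^{1-k}\in\A$. It also shows that $g^{1-k}$ has no poles, since a pole in $u$ would move with $z_0$. It has no zeros because $g$ is entire. By Lemma \ref{liou}, $g=e^{\lambda u}$. With $\mu=(k-1)\lambda$ we have
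\begin{equation}\label{E}
\sum_{q=0}^ke^{\mu z_q}D_q=0.
\end{equation}

Now write the variables of \eqref{E} as $t_r+v_1$, $t_r+v_2$, $y_1,\ldots,y_{k-1}$, and divide by $M_r^2$. With $w_r=e^{\mu t_r}M_r^{k-3}$ this gives
\begin{equation}\label{UV}
w_r\Bigl(e^{\mu(v_1+v_2)-\lambda\sum y_i}\,U(v_1-v_2)+o(1)\Bigr)+e^{\lambda(v_1+v_2)}V(y)=o(1),
\end{equation}
where
\begin{align*}
U(s)&=e^{\mu s}\bigl(F(s)-\zeta^{-1}F(-s)\bigr)+e^{-\mu s}\bigl(F(-s)-\zeta^{-1}F(s)\bigr),\\
V(y)&=\sum_qe^{(\mu-2\lambda)y_q}\Bigl(\zeta^2\prod_{i\ne q}F(y_q-y_i)-\zeta^{-k}\prod_{i\ne q}F(y_i-y_q)\Bigr).
\end{align*}

\medskip\noindent{\it Step 2: $k\ge3$ is impossible.}
If $k=3$ and $\lambda=0$, then $w_r=1$, and \eqref{UV} gives
$$
(1-\zeta^{-1})W(v_1-v_2)+(\zeta^2-\zeta^{-3})W(y_1-y_2)=0.
$$
Hence $(\zeta^2+1)(\zeta^3-1)=0$, contrary to $\zeta^9=-1$. In all other cases $w_r\to\infty$ by Lemma \ref{growth}, so $U=0$. This means that
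\begin{equation}\label{Theta}
\alpha(s)=-\frac{\Theta(-s)}{\Theta(s)}=\frac{\zeta-e^{-2\mu s}}{1-\zeta e^{-2\mu s}},\qquad\Theta(s)=e^{\mu s}-\zeta e^{-\mu s}.
\end{equation}
We have $\zeta\ne1$ by \eqref{zeta}. Since $\alpha$ is not constant, also $\zeta\ne-1$ and $\lambda\ne0$. Rescale so that $\lambda=1$ and $\mu=k-1$.

By \eqref{Theta}, the function $G=F/\Theta\in\A$ is odd. As $\Theta(s)$ and $\Theta(-s)$ have no common zeros, the poles of $G$ are simple and lie in $\Lambda$. The zeros of $\alpha$ are $\Lambda$-invariant, so $\Lambda\subset(\pi i/\mu)\Z$. Hence translations from $\Lambda$ multiply $G$ by constants, and these are $\pm1$ because $G$ is odd.

We claim that $G$ is tame. Otherwise $G(s_r+u)/N_r$ has a nonzero limit for some $s_r$ and some $N_r\to\infty$. Since $G$ is odd, we may assume that $\re s_r\ge0$ and that $\varepsilon_r=e^{-2\mu s_r}$ tends to a limit $\varepsilon$. Then \eqref{lim} holds with $s_r$ and $N_re^{\mu s_r}$ in place of $t_r$ and $M_r$, and \eqref{est} gives
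$$
\varepsilon_r^{-1}\Bigl(1+\prod_{i\le k<j}\alpha(s_r+z_j-z_i)\Bigr)\to0.
$$
By \eqref{Theta}, however, this limit is a nonconstant function if $\varepsilon\ne0$, and it is $(\zeta^{-1}-\zeta)\sum e^{-2\mu(z_j-z_i)}$ if $\varepsilon=0$. The claim follows.

One of the functions $C/s$, $C\coth\kappa s$, $C/\sinh\kappa s$ has the same poles and residues as $G$. The difference is entire, tame and odd, so it vanishes. Along the original sequence $\re t_r\to+\infty$, and therefore $(G'/G)(t_r+u)\to1-\mu=2-k$. A nonzero constant limit occurs only for $C/\sinh\kappa s$, where it equals $\pm\kappa$. So $G=C/\sinh((k-2)s)$. The inclusion $\Lambda\subset(\pi i/\mu)\Z$ now says that $k-2$ divides $k-1$. Thus $k=3$ and $F=C(e^{2s}-\zeta e^{-2s})/\sinh s$.

With $Z_i=e^{2z_i}$, equation \eqref{E} becomes $\Sigma(\zeta)=\Sigma(\zeta^{-1})$, where
$$
\Sigma(\zeta)=\sum_{q=0}^3\prod_{i\ne q}\frac{Z_q^2-\zeta Z_i^2}{Z_q-Z_i}.
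$$
At $Z_0=0$, Lagrange interpolation gives $\Sigma(\zeta)=\Sigma(0)+(\zeta+\zeta^2+\zeta^3)Z_1Z_2Z_3$. Hence $(1+\zeta+\zeta^2)(\zeta^4-1)=0$. This is incompatible with $\zeta^9=-1$ and $\zeta\ne-1$.

\medskip\noindent{\it Step 3: $k=2$.}
Here $V=(\zeta^2-\zeta^{-2})e^{-\lambda y_1}\ne0$, and \eqref{UV} gives
$$
1/w_r\to-U(s)/(\zeta^2-\zeta^{-2})
$$
for generic $s$. So $U$ is constant. Also $\lambda\ne0$, since otherwise $1/w_r=M_r\to\infty$. Rescale so that $\lambda=\mu=1$.

Write \eqref{eq} at the point $(v_1,v_2,t_r+u_1,t_r+u_2)$ and divide by the product $\prod_{i,j}F(t_r+u_j-v_i)$. Keeping the four terms of order $M_r^2$, we refine \eqref{est} to
$$
\prod_{i,j}\alpha(t_r+u_j-v_i)=-1-M_r^{-2}\bigl(\zeta e^{v_1+v_2-u_1-u_2}W(u_1-u_2)W(v_1-v_2)+o(1)\bigr).
$$
The operator $\partial_{u_1}\partial_{u_2}\log$ annihilates the left side. Hence
$$
\partial_{u_1}\partial_{u_2}\bigl(e^{-u_1-u_2}W(u_1-u_2)\bigr)=0,
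$$
that is, $W''=W$. Being even, $W$ is a multiple of $\cosh s$. Since
$$
U=(1-\zeta^{-1})W(s)\cosh s+(1+\zeta^{-1})\bigl(F(s)-F(-s)\bigr)\sinh s
$$
is constant, $F(s)-F(-s)$ is a linear combination of $1/\sinh s$ and $\sinh s$. Thus $F=1/\sinh s+ae^s+be^{-s}$ with $a+b\ne0$, and Theorem \ref{sporadic} applies.
\end{proof}

\section{The converse theorem}

\begin{theorem}\label{main}
Let $n\ge3$ and $0<k<n$. A complex genus with characteristic series $H$ is rigid on $\Gr(k,n)$ if and only if one of the following holds:

{\rm(i)} $H$ is a GT series;

{\rm(ii)} $H$ has level $N$ for some divisor $N\ge2$ of $n$;

{\rm(iii)} $n=2k$, $k$ is odd, and $H$ is even;

{\rm(iv)} $(k,n)=(2,4)$ and $H(t)=atF_\zeta(at)$, where $a\ne0$ and $F_\zeta$ is given by \eqref{spor}.
\end{theorem}
\begin{proof}
These genera are rigid on $\Gr(k,n)$ by Proposition \ref{direct} and Theorem \ref{sporadic}. Conversely, let $H$ satisfy \eqref{eq} and none of (i)--(iii). Lemma \ref{growth} gives $n=2k$, and Lemma \ref{midgrowth} gives (iv).
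\end{proof}

\begin{cor}
For every $n\ge3$, the formal solutions of the Hirzebruch functional equation \eqref{hfe} are given by the GT series and the series of level $N\mid n$.
\end{cor}

For all these series $1/F$ is a Krichever function or a singular Krichever function (see \cite{B}). So Bunkova's conjecture holds.

The next statement follows from Theorem \ref{main} and the value of $c$ in Proposition \ref{direct}. It applies in particular to any one projective space of dimension at least $2$.

\begin{cor}
Let $n\ge3$ and $\gcd(k,n)=1$. If $h$ is rigid on $\Gr(k,n)$ and $h(\Gr(k,n))\ne0$, then $h$ is a generalized Todd genus, and hence is rigid.
\end{cor}

Musin's theorem \cite[Theorem 4.1]{M} is the case $\mathcal N=\{2,3\}$ of the following criterion.

\begin{cor}
Let $\mathcal N$ be a nonempty set of integers $n\ge2$. Rigidity on all $\CP^{n-1}$, $n\in\mathcal N$, forces $H$ to be a GT series if and only if $\gcd\mathcal N=1$.
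\end{cor}
\begin{proof}
The residues of $F$ are the values of $\chi$. So they determine the level, and a series of level $N$ is not a GT series. If $N\ge2$ divides all $n\in\mathcal N$, such a series is rigid on all the spaces in question.

Let $\gcd\mathcal N=1$, and let $H$ be rigid on these spaces but not GT. The set $\mathcal N$ contains some $n\ge3$, so $H$ has a level $N$, which divides every $n\ge3$ in $\mathcal N$. If $2\in\mathcal N$, then $F(t)+F(-t)$ is constant, so $\chi=\chi^{-1}$ and $N=2$. Thus $N$ divides $\gcd\mathcal N$, a contradiction.
\end{proof}

Finally, genera of oriented manifolds correspond to even series $H$. If $F$ is odd then $\chi^2=1$, and the functions $F_\zeta$ are not odd. So Theorem \ref{main} takes the following form.

\begin{theorem}
Let $H$ be even, $n\ge3$ and $0<k<n$. If $n=2k$ with $k$ odd, then $h$ is always rigid on $\Gr(k,n)$. Otherwise $h$ is rigid on $\Gr(k,n)$ if and only if either $H(t)=at\coth(at)$ with $a\in\C$, or $n$ is even and $H$ has level $2$.
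\end{theorem}

\end{document}
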